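\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\last}{\operatorname{last}}

\title{Counting for two stacks in series is subexponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article is about counting the permutations that can be sorted with two stacks in series, a machine due to Knuth \cite{Knuth}. Pierrot and Rossin \cite{PR} proved that sortability can be decided in polynomial time. The enumeration has remained open, and to our knowledge every existing method for it takes exponential time. We show that the number of sortable permutations of size $n$ can be computed exactly in time $2^{O(n^{2/3}\log n)}$, and that one of them can be drawn uniformly at random within the same bound. The main step is a structural result: when a permutation is split into two parts along $k$ intervals of positions and values, the parts need to exchange only $O(k\log n)$ bits to decide whether it is sortable. We do not obtain a polynomial counting algorithm or a generating function.

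\section{Notations and definitions}

The machine has two stacks $H$ and $V$ and reads a permutation $\sigma=\sigma_1\ldots\sigma_n$. Operation $\rho$ moves the next input element onto $H$, operation $\lambda$ moves the top of $H$ onto $V$, and operation $\mu$ moves the top of $V$ to the output. A word in $\rho,\lambda,\mu$ that outputs $1\,2\ldots n$ is a \emph{sorting word}, and $\sigma$ is \emph{sortable} if it has one. Let $s_n$ be the number of sortable permutations of size $n$. We assume $n\ge2$.

Several related machines have been enumerated: two greedy passes through a stack \cite{Zeil}, two ordered stacks in series \cite{AMR}, and two stacks in parallel \cite{ABM}. For the unrestricted series machine, Albert, Atkinson and Linton \cite{AAL} proved $8.156\le\lim s_n^{1/n}\le13.374$, and Elvey Price and Guttmann \cite{EG} computed $s_n$ for $n\le19$. See \cite{Vatter} for a recent survey. Sorting words are easy to count, but one permutation may have exponentially many of them. Moreover there are infinitely many minimal non-sortable permutations \cite{Murphy}.

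Subexponential counting algorithms are known for some planar objects, such as triangulations \cite{MM} and self-avoiding walks \cite{Zbarsky}. Here the planar object is the sorting word, and the difficulty is to count each permutation only once.

We identify an element of $\sigma$ with its position $a$, and draw it as the point $(a,\sigma_a)$. Thus $a$ is \emph{left} of $b$ if $a<b$, and \emph{lower} than $b$ if $\sigma_a<\sigma_b$. A \emph{column} is an interval of positions, a \emph{row} is an interval of values, and a column and a row meet in a \emph{cell}. We use two known results.

\begin{lem}\label{lem:MT}
There is a constant $c$ such that, when a sortable permutation is cut into at most $k$ columns and $k$ rows, at most $ck$ cells are nonempty.
\end{lem}

\begin{proof}
Patterns of sortable permutations are sortable, and $2435761$ is not sortable (see \cite{PR}). So the $0$-$1$ matrix of nonempty cells avoids a fixed permutation matrix. By the theorem of Marcus and Tardos \cite{MT}, it has $O(k)$ ones.
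\end{proof}

\begin{lem}[\cite{LT,Bod}]\label{lem:pw}
A planar graph with $N$ vertices has a path decomposition with bags of size $O(\sqrt N)$. That is, there is a sequence of vertex sets of this size such that each vertex belongs to a nonempty interval of them and each edge is contained in one of them.
\end{lem}

The algorithm rests on two ideas. The first is that sortability can be decided with little communication. As in the sorting graph of \cite{PR}, we describe all relevant sortings at once. Our description uses only a bounded number of statements per element.

The second is to fix the number of points in each cell of a coarse grid. This information depends only on the permutation, yet it inherits small separators from the sorting words. We then fill the cells one at a time, and use the first idea to compress the list of partial permutations by linear algebra. Sparse grids were used algorithmically in \cite{GM}. That short protocols give low rank is classical \cite{MS}, and compressing partial solutions by rank comes from \cite{BCKN}.

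Section~\ref{sec:general} describes sortings by three rules. Section~\ref{sec:two} shows that two players can apply these rules with little communication. Section~\ref{sec:algo} gives the counting algorithm, and Section~\ref{sec:cx} bounds its running time.

\section{General results on two-stack sorting}\label{sec:general}

\subsection{Basic results}

Stack $V$ must decrease from bottom to top, and we may perform $\mu$ as soon as the top of $V$ is the next value to output. So a sorting is described by $H$ alone. \emph{Time $t$} is the period during which exactly $t$ elements have been read. A \emph{state} at time $t$ is a set $H\subseteq[1,t]$, whose top is its rightmost element. The other elements of $[1,t]$ are \emph{gone}. We may \emph{push} $t+1$, or \emph{pop} the top $b$ provided that
\begin{equation}\label{eq:pop}
\text{the values of the gone elements lower than $b$ form an interval $[1,j]$, with $j\ge0$.}
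\end{equation}
A state is \emph{winning} if the empty state at time $n$ can be reached from it. Thus $\sigma$ is sortable if and only if the empty state at time $0$ is winning.

An element of $[1,t]$ is \emph{alive} at time $t$ if some element right of $t$ is lower than it. Otherwise it is \emph{dead}. The values of the dead elements form an initial interval.

The next definition combines two of the forbidden stack patterns of \cite{Murphy,PRpush}.

\begin{defn}
A state $H$ at time $t$ is \emph{sound} if there is no triple $(a,b,x)$ such that $a<b$ are in $H$, $x\le t$, $\sigma_a<\sigma_x<\sigma_b$, and $x$ is gone or right of $b$.
\end{defn}

\begin{lem}\label{lem:sound}
Winning states are sound. In a sound state $H$:
\begin{itemize}
\item The top $b$ can be popped if and only if every alive element lower than $b$ is in $H$. The new state is sound.
\item Pushing $z$ gives a sound state if and only if
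\begin{itemize}
\item[(i)] there are no $a\in H$ and gone $x$ with $\sigma_a<\sigma_x<\sigma_z$, and
\item[(ii)] there are no $a<b$ in $H$ with $\sigma_a<\sigma_z<\sigma_b$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
Given a forbidden triple, $b$ must be popped when $x$ is gone and $a$ is not. This contradicts \eqref{eq:pop}.

Condition \eqref{eq:pop} fails exactly when a gone element $x$ lower than $b$ is higher than an element $a$ that is not gone. In a sound state $a$ cannot be in $H$, so this says that $x$ is alive. A pop creates no forbidden triple, since $b$ was already right of all other elements of $H$. The triples created by a push have $b=z$ or $x=z$.
\end{proof}

In particular, an element cannot be popped while a lower alive element lies on its right. We then say that it is \emph{frozen}. A pair as in (ii) is said to \emph{surround} $z$.

\begin{lem}\label{lem:dead}
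\begin{itemize}
\item[(a)] Let $v$ be dead. Deleting from a winning state all elements not higher than $v$ gives a winning state. A winning sequence is obtained by omitting their pops.
\item[(b)] Let $H$ be sound and contain the highest dead element $d$. Let $H^\circ$ be obtained by deleting the other dead elements. Then $H^\circ$ is sound, and it is winning if and only if $H$ is.
\end{itemize}
\end{lem}

We call the operation in (b) \emph{trimming}.

\begin{proof}
(a) The set of gone values is replaced by its union with $[1,\sigma_v]$. This preserves \eqref{eq:pop}.

(b) The deleted elements are lower than the remaining ones, so $H^\circ$ is sound. One implication follows from (a). For the other, start from $H$ and follow a winning sequence for $H^\circ$, popping each extra element as soon as it is on top. By Lemma~\ref{lem:sound}, all pops are allowed as long as the states are sound. So we only have to check the push of an element $z$ when some extra elements remain.

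The top is then not extra, so it is at least as high as $d$. By soundness, the stack contains all values from the lowest remaining extra element up to $\sigma_d$. Hence (i) follows from (i) in the sequence for $H^\circ$. Suppose that a pair $a<b$ surrounds $z$, with $a$ extra. By soundness $d$ is left of $b$. Then $d,b$ surround $z$ in the sequence for $H^\circ$, which is impossible.
\end{proof}

\subsection{Frames and stations}

We add an element $0$, higher than all others and always alive. It takes no part in the sorting. Let $\ell(t)$ be the rightmost alive element at time $t$.

\begin{defn}[frame]
Let $u$ be lower than $l=\ell(u-1)$. The \emph{frame} starting at $u$ is the interval $F=[u,e]$, where $e\ge u$ is the first time at which either all elements of $[u,e]$ are dead, or $e+1$ is higher than $l$. The frame is \emph{closed} if all its elements are dead at time $e$, and \emph{open} otherwise. Its \emph{lid} is $l$. Its \emph{records} are its left-to-right maxima, and the last of them is its \emph{peak} $p$. An element left of $u$ is \emph{low} or \emph{high} for $F$ according as it is lower or higher than $p$.
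\end{defn}

At all times in $[u,e)$, and also at time $e$ if $F$ is open, the latest record is alive. So at these times the elements left of $u$ and higher than this record are frozen. This applies to all high elements.

\begin{lem}\label{lem:frames}
The interval $[1,n]$ consists of consecutive closed frames with lid $0$. In a frame $F$, the elements after a record $z$ and before the next record (or up to the end of $F$) form consecutive frames with lid $z$. All of these are closed, except possibly the last.
\end{lem}

\begin{proof}
A frame with lid $0$ is closed, and $\ell=0$ at its end. This gives the first claim.

Let $t$ be $z$, or the end of one of the closed frames already found after $z$. If $t+1$ is in $F$ and is not a record, then $z$ is alive and $(z,t]$ is dead. So $\ell(t)=z$, and $t+1$ starts a frame with lid $z$. This frame ends before the next element higher than $z$, and at the latest when $z$ dies. Hence it lies in $F$ and contains no record of $F$. If it is open, the next element is higher than $z$.
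\end{proof}

The frames with lid $z$ are the \emph{children} of $z$. Each element of $[1,n]$ is a record of exactly one frame. For example, naming elements by their values, $3\,2\,4\,6\,1\,7\,9\,8\,5$ is a closed frame with records $3,4,6,7,9$. Record $3$ has the open child $2$, record $6$ has the closed child $1$, and record $9$ has the closed child $8\,5$.

A set of elements left of $u$ is \emph{ready} for $F$ if none of its high elements is right of one of its low elements.

\begin{lem}\label{lem:ready}
If pushing the first element of $F$ onto $H$ gives a winning state, then no pair of $H$ surrounds a record of $F$. In particular $H$ is ready for $F$.
\end{lem}

\begin{proof}
If $a<b$ surround a record $z$, then $b$ is frozen until $z$ is pushed. So $a$ and $b$ are still in the stack at that moment, contrary to (ii). Readiness is the case $z=p$.
\end{proof}

\begin{defn}[station]
A \emph{station} of $F$ is a pair $s=(z,t)$, where $z$ is a record of $F$ and $t$ is $z$ or the end of a child of $z$. It is \emph{active} if $\ell(t)=z$. The \emph{trace} at $s$ of a state at time $t$ is the set of its elements not higher than $z$.
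\end{defn}

The stations of $F$ are ordered by time, and the last is $\last(F)=(p,e)$. A station is inactive exactly when it ends an open child or is the last station of a closed frame. An active station $(z,t)$ is followed either by a child of $z$ or by an element higher than $z$. The \emph{successor} $s^+$ of a station is the next station of its frame. If $F$ is open with lid $l$, the successor of $\last(F)$ is $(l,e)$.

In any sequence of sound states, the trace at $(z,t)$ is the top part of the stack. This holds at time $z$ by (ii), and the elements of $(z,t]$ are lower than $z$.

\subsection{From one station to the next}

We need three kinds of traces at a station $(z,t)$. The first is $\varnothing$. The second is
\[
U(g)=\{a\le t:\ \sigma_g\le\sigma_a\le\sigma_z\},
\]
where $g\le t$ is not higher than $z$. It is \emph{blocked} if some alive element is lower than $g$.

The third occurs only at active stations with $t>z$. Let $v$ be the highest element of $(z,t]$, and let $q$ be the highest element that is left of $z$ and lower than $v$. If $q$ exists, put
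\[
P=\{a<q:\ \sigma_v<\sigma_a<\sigma_z\}.
\]

The \emph{mobile} traces are $P$, the trace $U(d)$ where $d$ is the highest dead element, and the trace $U(g)$ where $g$ is the lowest alive element, whenever these are defined. The \emph{reduction} $\overline S$ of a trace $S$ is $\varnothing$ if $z$ is dead. Otherwise it is $U(d)$ if $S=U(g)$ with $g$ dead, and $S$ in all other cases. Reduction consists of popping dead elements or trimming. By Lemma~\ref{lem:dead} it does not change whether a state is winning.

At an active station, consider the alive elements not higher than $z$. Let $\beta$ be the rightmost of them that is frozen, with $\beta=0$ if there is none. Those right of $\beta$ form an increasing sequence, whose first term we call $\alpha$. If $b$ belongs to a mobile trace $S$, then $S$ contains every alive element that is left of $b$ and lower than $b$. So by Lemma~\ref{lem:sound} all elements of $S$ right of $\beta$ can be popped.

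\begin{defn}[options and modes]
Let $s=(z,t)$ be an active station followed by a child $F$. If $\alpha$ is low for $F$, let $y$ be the first element of $F$ higher than $\alpha$, and let $\gamma$ be the highest element of $(\beta,t]$ lower than $y$. For a trace $S$, let $S^\flat$ be the set of its elements that are left of all its low elements.

The \emph{candidates} for a mobile trace $S$ are $S\cap[1,\beta]$, the set $S\cap[1,\gamma]$ if $\gamma$ is defined, and $S^\flat$ if it contains $S\cap[1,\beta]$. The only candidate for a blocked trace is the trace itself. An \emph{option} is a candidate that is ready for $F$ and, if $F$ is closed, contains $S^\flat$.

The \emph{modes} of $F$ are $\varnothing$ and the sets of low elements of the options of the mobile traces. A frame with lid $0$ has the single mode $\varnothing$.
\end{defn}

Thus a frame has at most ten modes. The next lemma says that options are the only choices that need to be tried before a child.

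\begin{lem}\label{lem:option}
Let $s=(z,t)$ be an active station followed by a child $F$. Consider a winning state at time $t$, reached through sound states, whose trace $S$ has no element right of $z$. Suppose that $S$ is blocked, or that $S$ is mobile and contains $\beta$ when $\beta\ne0$. Then $S$ has an option $S'$ such that popping down to $S'$ and pushing $t+1$ gives a winning state.
\end{lem}

\begin{proof}
Take a winning sequence, and let $S'$ be what remains of $S$ when $t+1$ is pushed. Elements higher than $z$ are frozen, so nothing else has been popped. The set $S'$ is ready by Lemma~\ref{lem:ready}. If $S$ is blocked, its top $z$ cannot be popped, so $S'=S$ and we are done.

Let $S$ be mobile. Since $\beta$ is frozen, $S'\supseteq S\cap[1,\beta]$. We may assume that the top of $S'$ is not dead. Indeed, by soundness, the dead elements at the top of the stack are lower than any dead element lying under an alive one. So Lemma~\ref{lem:dead}(a) allows us to pop them first.

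Suppose that $S'\ne S\cap[1,\beta]$, and let $b$ be the top of $S'$. It is alive and right of $\beta$. Hence $\alpha\le b$, $\sigma_\alpha\le\sigma_b$ and $\alpha\in S'$. There are two cases.
\begin{itemize}
\item Suppose that $\alpha$ is low. Then $\alpha$ and $b$ are still in the stack when $y$ is pushed, because either $y=t+1$ or they are frozen until then. By (ii), $b$ is lower than $y$. An element of $(\beta,t]$ with value between $\sigma_b$ and $\sigma_y$ would be alive, hence right of $b$, hence gone. This contradicts (i). So $b=\gamma$ and $S'=S\cap[1,\gamma]$.
\item Suppose that $\alpha$ is high. Then $b$ is high, and readiness gives $S'\subseteq S^\flat$. If $F$ is open, $b$ is still in the stack when the element following $F$ is pushed. This element is higher than $z$, so $z$ is not gone, by (i). Therefore $S'=S=S^\flat$.
\end{itemize}

It remains to treat the case where $F=[t+1,e]$ is closed and $S'\subsetneq S^\flat$. We show that $S^\flat$ can be used instead, by postponing the pops of $\Delta=S^\flat\setminus S'$. Let $H_e$ be the state of the winning sequence just after the push of $e$. No high element is popped between the pushes of $t+1$ and $e$. The set $S^\flat$ has no low element, so by Lemma~\ref{lem:sound} the same operations can be performed with $\Delta$ left in the stack. They lead to $H_e\cup\Delta$.

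Now pop the remaining elements of $F$, which are dead, and then pop $\Delta$. This is allowed: each element of $\Delta$ could be popped at time $t$, and every element alive at time $e$ was alive at time $t$. We obtain $H_e$ without its elements not higher than the peak of $F$. This state is winning by Lemma~\ref{lem:dead}(a).
\end{proof}

A \emph{fact} is a triple $[s,M,S]$, where $s$ is a station, $M$ is a mode of its frame, and $S$ is a trace at $s$ of one of the three kinds. It records that $S$ can be reached when the frame is entered with low elements $M$ in the stack. Facts are derived by the following rules. A rule applies only if its conclusion is a fact.

\begin{itemize}
\item[(R1)] Let $z'$ be a record of a frame with mode $M$, and suppose that no pair of $M$ surrounds $z'$. If $z'$ is the first record, put $S_1=\{a\in M:\sigma_a<\sigma_{z'}\}\cup\{z'\}$. Otherwise let $z$ be the previous record, assume $[(z,z'-1),M,S]$, and put
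\[
S_1=S\cup\{a\in M:\ \sigma_z<\sigma_a<\sigma_{z'}\}\cup\{z'\}.
\]
If $S_1$ has the form $U(g)$, derive $[(z',z'),M,\overline{S_1}]$.
\item[(R2)] Let $s$ be active and followed by a higher element, with $\beta=0$. From $[s,M,S]$ with $S$ mobile, derive $[s,M,\varnothing]$.
\item[(R3)] Let $s$ be followed by a child $F$. Let $S'$ be an option of $S$ and let $M'$ be its set of low elements. From $[s,M,S]$ and $[\last(F),M',E]$, derive $[s^+,M,\overline{S_1}]$, where $S_1=(S'\setminus M')\cup E$.
\end{itemize}

If $F$ is closed in (R3), then $E=\varnothing$ and $S_1=S^\flat$. So a trace derived at an active station $(z,t)$ has no element right of $z$.

\begin{thm}\label{thm:rules}
The permutation $\sigma$ is sortable if and only if $[\last(F),\varnothing,\varnothing]$ can be derived for every frame $F$ with lid $0$.
\end{thm}

\begin{proof}
Let $[(z,t),M,S]$ be derived, in a frame starting at $u$. Let $H$ be any sound state at time $u-1$ that is ready for this frame and has $M$ as its set of low elements. We claim that pushes, pops and trimmings lead from $H$, through sound states, to the state at time $t$ made of $S$ and of the elements of $H$ higher than $z$.

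We use induction on the derivation. In (R1), condition (i) holds because $S_1=U(g)$. A pair surrounding $z'$ would lie left of $u$, hence in $M$ by readiness. So (ii) holds too. The pops needed in (R2) and (R3) concern elements of a mobile trace right of $\beta$, so they are allowed. In (R3) they give a state that is ready for the child, and we apply the claim to the second premise.

If all the facts in the statement are derived, the claim leads from the empty state at time $0$ to the empty state at time $n$. By Lemma~\ref{lem:dead}(b), $\sigma$ is sortable.

Conversely let $\sigma$ be sortable. We build a sequence of winning states whose traces follow the rules. After pushing an element $t$, we reduce the trace at $(t,t)$. We then reduce it at the stations ending closed children at time $t$, from the inside out. If $\ell(t)=0$, the state is now empty and we push the next element, if any. Otherwise we are at an active station $(z,t)$, with some trace $S$.

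We first check that $S$ is as required in Lemma~\ref{lem:option}. The trace at $(z,z)$ has the form $U(g)$ by (i). Each closed child applies the operation $\flat$, followed by a reduction. So as long as the trace contains $z$, it is a reduced trace $U(g)$. It is then blocked, or it is mobile and contains all alive elements not higher than $z$.

Suppose that $z\notin S$, and let $B$ be the last trace containing $z$. The peaks of successive closed children increase. So $B$ has an element lower than $v$, and $S$ consists of the elements of $B$ left of all such elements. In particular $q\in B$. By soundness of $B$, no element of $B$ higher than $v$ lies left of $q$ and right of an element of $B$ lower than $q$. Hence $S=P$. If $\beta\ne0$, then $\beta\in B$, and $\beta$ has been frozen and alive since time $z$. So $\beta\in S$.

If the station is followed by a child, we pop down to the option given by Lemma~\ref{lem:option}. Its low elements form a mode. If it is followed by a higher element, we perform the pops of a winning sequence. By (i), these either leave $S$ unchanged or empty it. In the second case $S$ is mobile and $\beta=0$, as in (R2). We then push $t+1$.

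Each push satisfies the conditions of (R1), by (i) and Lemma~\ref{lem:ready}. Until a frame ends, the elements higher than its latest record are frozen and alive, so they are neither popped nor trimmed. The traces are therefore those prescribed by (R1) and (R3). At the end of an open child, just before the next push, the trace is $\varnothing$ or some $U(g)$, by (i). Thus all facts met along the sequence are derived, including those in the statement.
\end{proof}

\subsection{Blocked traces}

A station may carry many blocked traces. We now show that they can be passed from station to station without being examined.

Let $s=(z,t)$ be followed by an open child with peak $p$. Put
\[
W=\{a\le t:\ \sigma_p<\sigma_a\le\sigma_z\}.
\]
This is a trace of the form $U(g)$, both at $s$ and at $s^+$.

\begin{defn}
The \emph{listed} traces at a station are:
\begin{itemize}
\item $\varnothing$ and the mobile traces;
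\item the set $W$, at the stations just before and just after an open child;
\item at a station $(z',z')$, for each mode, the set $S_1$ of (R1) for a first record or for $S=\varnothing$.
\end{itemize}
A fact is listed if its trace is listed.
\end{defn}

Each station has a bounded number of listed facts. A derived trace is reduced, so if it is not listed then it is blocked.

We define \emph{links} between pairs made of a station and a mode.
\begin{itemize}
\item[(L1)] Let $s=(z,z'-1)$ and $s^+=(z',z')$. There is a link $(s,M)\to(s^+,M)$ if no pair of $M$ surrounds $z'$, and $M$ contains all elements left of $z'$ with values strictly between $\sigma_z$ and $\sigma_{z'}$.
\item[(L2)] Let $s$ be followed by a child $F$. There is a link $(s,M)\to(s^+,M)$ if $[\last(F),\varnothing,\varnothing]$ is derived.
\item[(L3)] Let $s=\last(F)$, where $F$ is an open child following $s_0$. There is a link $(s,\varnothing)\to(s^+,M)$ if $[s_0,M,W]$ is derived.
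\end{itemize}
The \emph{height} of a link is the value of the peak of $F$ in case (L2), and $0$ otherwise. Notice that links depend only on listed facts.

\begin{lem}\label{lem:link}
Let $U(g)$ be blocked at $s$. From $[s,M,U(g)]$ and a link $(s,M)\to(s^+,M')$ of height less than $\sigma_g$, one rule derives $[s^+,M',\overline{U(g)}]$. In a derivation, every step with an unlisted premise or an unlisted conclusion is of this form.
\end{lem}

\begin{proof}
The three kinds of links correspond to (R1) with $S=U(g)$, to (R3) with $S=U(g)$ and $E=\varnothing$, and to (R3) with $E=U(g)$. This gives the first claim.

For the second, note that (R2) involves only listed facts. In (R1), if the record is the first one or $S=\varnothing$, the conclusion is listed. Otherwise $S=U(g)$ and $S_1=U(g)$ for the same $g$. If $S$ is blocked we have (L1). If not, $S_1$ is not blocked either, and both facts are listed.

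Consider (R3) at $s=(z,t)$. If $E\ne\varnothing$, then $F$ is open and $S_1=U(g)$. So $E=U(g)$ and $S'\setminus M'=W$. In particular $S'$ has $z$ on top, so readiness gives $M'=\varnothing$ and $S=W$. If $E$ is blocked we have (L3). If not, all three facts are listed.

Now let $E=\varnothing$. If $S$ is blocked we have (L2). If $S$ is mobile, both premises are listed. Suppose that the conclusion is blocked. Then $z\in S'$, so $S_1=S'=S$ has no low element, and $S=U(g)$ for the lowest alive element $g$ at time $t$. Only an element of $F$ can block this trace at $s^+$. So $F$ is open and $S_1=W$, which is listed.
\end{proof}

Let $U(g)$ be blocked at $s=(z,t)$. Let $h$ be the highest element of $[1,t]$ lower than $g$; it is alive. Let $x$ be the first position after $t$ such that either $\sigma_h<\sigma_x<\sigma_g$, or $h$ is dead at time $x$.

Follow successors from $s$. Before time $x$ the records met are alive, being higher than $h$, so the path does not stop. Since $x$ is lower than $z$, it is not one of these records. Hence the path reaches a station $s^*=(z^*,t^*)$ followed by a child containing $x$. We call $s^*$ the \emph{target} of $U(g)$ at $s$. Explicitly, $z^*$ is the highest element of $[z,x)$, and $t^*$ is the last time before $x$ with $\ell(t^*)=z^*$.

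A \emph{jump} starts from a listed blocked fact $[s,M,U(g)]$. It follows a chain of links of heights less than $\sigma_g$ to some $(s',M')$, where $s'$ is the target or its successor. It derives $[s',M',\overline{U(g)}]$, provided this fact is listed.

\begin{lem}\label{lem:jump}
The derivable listed facts are exactly those obtained by jumps and by applications of (R1)--(R3) that involve only listed facts.
\end{lem}

\begin{proof}
Up to the target, $U(g)$ is blocked by $h$. So jumps are valid by Lemma~\ref{lem:link}. By the same lemma, the unlisted facts of a derivation lie on chains of links starting from listed blocked facts. We show that the first listed fact after the start of such a chain is at $s^*$ or $(s^*)^+$.

A child crossed by a link (L2) before $s^*$ has its peak lower than $g$, and hence lower than $h$. So $U(g)$ is not the set $W$ of this child. The same conclusion holds if the peak of the next child is higher than $g$. After a link (L1), $U(g)$ contains the previous record. After a link (L3), it contains the peak of the child just left. So the trace is not listed strictly between $s$ and $s^*$.

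Let $F$ be the child following $s^*$. If its peak $p$ is higher than $g$, the chain stops at $s^*$. Suppose that $p$ is lower than $g$. If $F$ is open, then $p$ is higher than $h$: either $x$ is higher than $h$, or $h$ is dead at the end of $F$ while $p$ is alive. So $U(g)=W$ at $s^*$. If $F$ is closed, then $h$ and all elements of $F$ are dead at its end. So $U(g)$ is not blocked at $(s^*)^+$, and its reduction is listed.
\end{proof}

\section{Deciding sortability with two players}\label{sec:two}

Suppose that the points of $\sigma$ are divided between two players. Both know which positions and which values belong to whom, but each knows only their own points. Cut the positions into maximal columns, and the values into maximal rows, belonging to a single player. Let $k$ be the total number of these columns and rows.

\subsection{Queries}

A point becomes \emph{public} when its owner announces it. The element $0$ is public. We keep refining the grid so that each public point is alone in its column and in its row. A point is \emph{visible} to a player if it is public or belongs to that player. A rectangle is visible if each of its sides is a border of the diagram or runs next to a visible point. A cell of the other player is then entirely inside or entirely outside the rectangle.

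We use three kinds of \emph{queries}. In each case the answer may be that there is no such point.
\begin{itemize}
\item[(Q1)] Find the leftmost, rightmost, lowest or highest point of a rectangle.
\item[(Q2)] Find the rightmost point of a rectangle that has a lower point of the rectangle on its right. We call such a lower point a \emph{witness}.
\item[(Q3)] Given points $l$ and $x$, find the first $t\ge x$, or the last $t\le x$, with $\ell(t)=l$.
\end{itemize}

The players communicate in \emph{rounds}. In a round they announce, for each of their nonempty cells, the answers to (Q1) and (Q2), with a witness for the latter. The grid is then refined.

If a rectangle is visible to a player, its extreme points are visible one round later. Now $\ell(t)$ is obtained from $t$ by two queries (Q1). So after two rounds, $\ell(t)$ is known and visible to the owner of $t$. From the third round on, the players also announce, for each public $l$ and each of their columns, the first and last $t$ in that column with $\ell(t)=l$, when there is one.

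\begin{lem}\label{lem:query}
If the arguments of a query are visible to a player after round $j\ge2$, then after round $j+2$ the answer is visible to this player, who can compute it. If $\sigma$ is sortable, any fixed number of rounds makes $O(k)$ points public and uses $O(k\log n)$ bits.
\end{lem}

\begin{proof}
We have dealt with (Q1). For (Q2), let $a$ be the answer and $w$ a witness. We first show that some witness is visible after round $j+1$. Suppose that $w$ lies in a cell $C$ of the other player. If $a$ is not in the column of $C$, the lowest point of $C$ is a witness. If $a$ is in its column but not in its row, the rightmost point of $C$ is a witness. If $a\in C$, then $a$ is announced together with a witness.

Suppose that $a$ is still not visible after round $j+1$. Its cell then lies entirely left of and above the visible witness. So $a$ is the rightmost point of its cell, and is announced in round $j+2$. The player finds $a$ by answering the query on the visible points alone.

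Consider (Q3). If $l$ is not public, every $t$ with $\ell(t)=l$ belongs to the owner of $l$, since $\ell(t)$ is visible to the owner of $t$. If $l$ is public, each column of the other player lies on one side of $x$ or equals $\{x\}$. So the answer belongs to the player or is announced in round $j+1$.

Finally, suppose that a round starts with $k'$ rows and columns. By Lemma~\ref{lem:MT} there are $O(k')$ nonempty cells. The arcs from $\ell(t)$ to $t$ do not cross, because $\ell(t)<\ell(t')\le t<t'$ would make $\ell(t')$ alive at time $t$. Contracting each column therefore gives an outerplanar graph, which has $O(k')$ distinct edges. So $O(k')$ pairs of a public point and a column give rise to an announcement. Each round thus multiplies the size of the grid by at most a constant.
\end{proof}

\subsection{The protocol}

The \emph{anchor} of a station $(z,t)$ is $z$ if $t=z$. Otherwise it is the first element of the child of $z$ ending at $t$. Each point is the anchor of at most two stations.

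We attach (R1) to the station $(z',z')$, the rules (R2) and (R3) to $s$, and each link or jump to the station where it starts.

\begin{lem}\label{lem:local}
Starting from the anchor of a station, a bounded number of queries gives all stations involved in the rules and links attached to it, and the endpoints of the jumps attached to it. It also gives their anchors, modes and listed traces, and decides all conditions on listed traces in these rules and links.
\end{lem}

\begin{proof}
The neighbours $t\pm1$ of a point $t$, and $\ell(t)$, are given by (Q1). The frame starting at $u$ has lid $l=\ell(u-1)$. Its end is the least of the following times, among those that exist:
\begin{itemize}
\item the first $t\ge u$ with $\ell(t)=l$;
\item the position just before the first element right of $u$ and higher than $l$;
\item the position of the rightmost element lower than $l$.
\end{itemize}
Indeed, when a closed frame ends, either $\ell=l$ or $l$ has just died. The peak, and the records just before and after a given record, are given by (Q1).

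The frame having $z$ as a record has as its lid the nearest higher element $l$ on the left of $z$. It starts just after the last $t<z$ with $\ell(t)=l$. Similarly, for $t>z$, the anchor of $(z,t)$ comes just after the last $t'<t$ with $\ell(t')=z$.

The element $\beta$ is given by (Q2). The elements $d,v,q,\alpha,y,\gamma,h,x,z^*$ of Section~\ref{sec:general} are given by (Q1), and $t^*$ by (Q3). Each listed trace, option or mode is the set of points in a bounded union of rectangles delimited by points found in this way. Inclusions between such sets are emptiness tests on a bounded number of rectangles. Blocking is an emptiness test. Readiness and surrounding are tested by comparing two extreme points.
\end{proof}

\begin{thm}\label{thm:protocol}
There is a constant $C$ and a deterministic protocol by which the two players decide whether $\sigma$ is sortable, exchanging at most $Ck\log n$ bits and computing in polynomial time.
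\end{thm}

\begin{proof}
The players first perform a fixed number of rounds. It is chosen large enough for each of them to carry out Lemma~\ref{lem:local} from each of their points. A station belongs to the owner of its anchor. It is public if its anchor is public, and \emph{private} otherwise. By Lemma~\ref{lem:query}, any station obtained from a station of one player is public or belongs to the same player.

In particular, follow successors from any station $s$. All stations met before the next public one belong to the owner of $s$. For each public station, its owner announces the next public station on this path, if there is one, and the greatest height that links have on the way. We call this part of the path a \emph{segment}.

The players then take turns. On their turn they derive all they can from the rules, links and jumps attached to their stations, using listed facts only. They announce each newly derived item of the following two kinds:
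\begin{itemize}
\item a listed fact at a public station;
\item the existence of a chain of links along a segment, with given first and last modes.
\end{itemize}
They stop when neither has anything new to announce.

No derivation is missed. A fact at a private station is used and derived only by its owner, so this is clear for rules and links. Consider a jump attached to a station of one player, and cut its path at the public stations. The first piece belongs to this player. The pieces between consecutive public stations are segments. If the endpoint is private, it belongs to this player, and hence so does the whole last piece. So the player can check the jump.

By Lemma~\ref{lem:jump}, all derivable listed facts are found. Each player then checks the condition of Theorem~\ref{thm:rules} for the frames with lid $0$ that start at one of their points, and announces the result.

If $\sigma$ is sortable, there are $O(k)$ public stations by Lemma~\ref{lem:query}. So there are $O(k)$ announcements, of $O(\log n)$ bits each. For a suitable $C$, the players can therefore stop and reject whenever they would exceed $Ck\log n$ bits.
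\end{proof}

\section{An iterative algorithm}\label{sec:algo}

\subsection{A first exhaustive algorithm}

Let $L=\lceil n^{1/3}\rceil$ and $m=\lceil n/L\rceil$. Cut the positions into $m$ columns and the values into $m$ rows, each of size at most $L$. We call these $2m$ intervals \emph{strips}. The \emph{matrix} $N$ of a permutation gives its number of points in each cell.

Consider an ordering $C_1,\ldots,C_I$ of the nonzero cells of $N$. A strip is \emph{split} at step $i$ if it contains a cell of index at most $i$ and a cell of index greater than $i$.

\begin{lem}\label{lem:order}
There is a constant $c'$ with the following property. The matrix of a sortable permutation has at most $cm$ nonzero cells, and they can be ordered so that at most $c'\sqrt m$ strips are split at each step.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:MT}. Choose one point in each nonzero cell. These points form a sortable pattern of size $O(m)$. Write a sorting word of this pattern along a line, and join consecutive letters. For each chosen point $a$, join its letters $\rho_a$ and $\lambda_a$ above the line, and its letters $\lambda_a$ and $\mu_a$ below. Since $H$ and $V$ are stacks, this graph is planar. By Lemma~\ref{lem:pw} it has a path decomposition with bags of size $O(\sqrt m)$.

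Assign to each row the shortest factor containing the letters $\mu_a$ of its points. Assign to each column the shortest factor containing the letters $\rho_a$ of its points, together with their letters $\lambda_a$. Each strip receives a connected set of letters. The factors of distinct rows are disjoint, and so are those of distinct columns. Hence each letter is assigned to at most three strips.

In each bag, replace the letters by the strips to which they are assigned. The bags still have size $O(\sqrt m)$. By connectedness, each strip belongs to an interval of bags. The column and the row of a chosen point $a$ share a bag, since $\lambda_a$ and $\mu_a$ are adjacent. Order the cells by the first bag containing both their strips. A strip split at step $i$ then belongs to the bag of $C_i$.
\end{proof}

Fix a matrix $N$ and such an ordering. A \emph{filling} of order $i$ is a set of points, with distinct positions and distinct values, that has the prescribed number of points in each of $C_1,\ldots,C_i$ and no other point. Its \emph{footprint} is the pair made of its set of positions and its set of values. A \emph{completion} of a footprint is any bijection between the unused positions and the unused values.

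One could list the fillings of order $1,2,\ldots,I$ in turn, and test those of order $I$. This counts each permutation with matrix $N$ once, but the lists are too long. We replace them by short weighted lists.

\subsection{From step $i$ to step $i+1$}

We compute modulo a prime $r$. Let $\chi(\sigma)$ be $1$ if $\sigma$ is sortable, and $0$ otherwise.

\begin{defn}
Let $f$ be a footprint of order $i$. A list of fillings $X_j$ with footprint $f$ and weights $w_j\in\mathbb Z/r\mathbb Z$ \emph{represents} $f$ if, for every completion $Y$ of $f$,
\[
\sum_j w_j\,\chi(X_j\cup Y)\equiv\sum_X\chi(X\cup Y)\pmod r,
\]
where $X$ ranges over all fillings of order $i$ with footprint $f$.
\end{defn}

A strip that is not split is entirely used or entirely unused. So a footprint cuts the positions and values into at most
\[
k=2m+c'L\sqrt m=O(n^{2/3})
\]
intervals. Let $D=2^{O(k\log n)}$ be the number of binary words of length at most $Ck\log n$.

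\begin{lem}\label{lem:compress}
A list representing $f$ can be replaced by a list of length at most $D$ representing $f$. This takes time polynomial in $n$, $D$, $\log r$ and the length of the list.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:protocol}, with the first player holding $X$ and the second holding $Y$. For a binary word $\tau$, put $\varphi_\tau(X)=1$ if $\tau$ is an accepting conversation in which every message of the first player is the one prescribed by $X$ and the earlier messages. Put $\varphi_\tau(X)=0$ otherwise. Define $\psi_\tau(Y)$ in the same way for the second player. The actual conversation is the only one that agrees with both players, so
\[
\chi(X\cup Y)=\sum_\tau\varphi_\tau(X)\,\psi_\tau(Y).
\]

It is therefore enough to preserve the vector $\sum_jw_j\varphi(X_j)$. This vector has $D$ coordinates, and each $\varphi_\tau(X_j)$ is computable in polynomial time. By Gaussian elimination, select a basis among the vectors $\varphi(X_j)$ and express the sum in this basis. The selected fillings, weighted by the coefficients, form the new list.
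\end{proof}

Suppose that we have a representing list for each footprint $f$ of order $i$. For each $f$, consider every way $Z$ of placing the prescribed number of points in $C_{i+1}$ on distinct unused positions and values. For each $X_j$ in the list of $f$, put $X_j\cup Z$ with weight $w_j$ in the list of its footprint. We call this operation \emph{extension}.

\begin{lem}\label{lem:extend}
Extension gives a representing list for each footprint of order $i+1$.
\end{lem}

\begin{proof}
A filling of order $i+1$ is uniquely of the form $X\cup Z$. The possible sets $Z$, and the footprint that each produces, depend only on the footprint $f$ of $X$. Fix a new footprint and a completion $Y$ of it. For each pair $(f,Z)$ producing this footprint, apply the definition to the completion $Z\cup Y$ of $f$. Then sum over these pairs.
\end{proof}

This gives the following algorithm.

\medskip
\noindent\textbf{Algorithm} \emph{countSortable}$(n)$.
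\begin{enumerate}
\item List the $m\times m$ matrices of nonnegative integers with at most $cm$ nonzero cells whose row and column sums are the sizes of the strips.
\item For each matrix, try all orderings of its nonzero cells to find one as in Lemma~\ref{lem:order}. Discard the matrix if there is none.
\item For each remaining matrix, and each $r$ among the first $5n$ primes:
\begin{enumerate}
\item start from the empty filling, with weight $1$;
\item for $i=0,\ldots,I-1$, perform an extension and shorten every list by Lemma~\ref{lem:compress};
\item compute $\sum_jw_j\chi(X_j)$ for the final list.
\end{enumerate}
\item For each $r$, add the results over all matrices. Recover the total by Chinese remaindering.
\end{enumerate}

\section{Complexity analysis}\label{sec:cx}

\begin{thm}\label{thm:main}
The number $s_n$ of permutations of size $n$ sortable with two stacks in series can be computed deterministically in time $2^{O(n^{2/3}\log n)}$. The same bound holds for counting the sortable permutations whose points lie in a given set $\Omega\subseteq[1,n]^2$. A uniformly random sortable permutation of size $n$ can be generated in expected time $2^{O(n^{2/3}\log n)}$.
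\end{thm}

\begin{proof}
Each permutation has exactly one matrix. By Lemma~\ref{lem:order}, the matrix of a sortable permutation is listed and is not discarded. At order $I$ there is a single footprint, and its only completion is empty. So by Lemmas~\ref{lem:compress} and~\ref{lem:extend}, step 3 counts modulo $r$ the sortable permutations with the given matrix. Sorting words have length $3n$, so $s_n\le27^n$. The product of the primes is at least $32^n$. Hence the algorithm returns $s_n$.

There are $2^{O(m\log n)}$ matrices, and $2^{O(m\log n)}$ orderings of each. A footprint is determined by its part in the split strips, so there are $2^{O(L\sqrt m)}$ footprints at each step. Each has a list of length at most $D$, and there are $n^{O(L)}$ choices for $Z$. Each value of $\chi$ in step 3(c) takes polynomial time, by \cite{PR} or by Theorem~\ref{thm:rules}. Since $m$ and $L\sqrt m$ are $O(n^{2/3})$, the total time is $2^{O(n^{2/3}\log n)}$.

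To impose $\Omega$, allow only fillings and sets $Z$ contained in $\Omega$. The proofs are unchanged. In particular we can count the sortable permutations with any given prefix. To generate one uniformly, choose $\sigma_1,\sigma_2,\ldots$ in turn, with probabilities proportional to these counts. This uses at most $n^2$ counts.
\end{proof}

The constants come from repeated use of Lemma~\ref{lem:MT} and are large, so the algorithm as stated does not extend the known values of $s_n$. Whether $s_n$ can be computed in time polynomial in $n$ remains open.

\end{document}
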